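\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
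\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Codimension one intersections: a short proof]{A short proof of Kansal's
theorem on codimension one intersections in the Emerton--Gee stack for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$ and a finite extension $K/\Qp$. Serre weights index the
irreducible components of the reduced Emerton--Gee stack for $\GL_2$ over $K$.
Kansal proved that a non-split $\GL_2(\cO_K)$-extension between two distinct
non-Steinberg weights forces their components to meet in codimension one, and that
the converse holds for weakly regular weights but not in general.

We give a short proof, for every such $p$ and $K$. Both conditions are expressed
through the same three operators on weights, and dimensions are found by counting
points. The argument also recovers the number of top-dimensional components of the
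intersection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and an extension $K/\Qp$ of finite degree $N$. Write $\cO_K$
for its ring of integers, $k$ for its residue field and $G_K$ for its absolute Galois
group. Emerton and Gee \cite{EG} attach to $K$ a moduli stack of rank two \'etale
$(\varphi,\Gamma)$-modules. We are concerned with its underlying reduced substack
$\cX$, whose points over finite fields are the two-dimensional mod $p$
representations of $G_K$. By \cite[Thm.~1.2.1]{EG}, $\cX$ is algebraic, of finite
type and of pure dimension $N$. It has one irreducible component $\cX^\sigma$ for each
Serre weight $\sigma$, that is, for each irreducible $\Fbar$-representation of
$\GL_2(k)$.

\subsection{Extensions and intersections}
The categorical $p$-adic Langlands conjecture \cite{EGH} assigns to the compact
induction of a non-Steinberg weight $\sigma$ a sheaf supported on $\cX^\sigma$.
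Kansal \cite{Kan} observed that an extension between two weights should therefore
make their components meet, and proved a sharper statement unconditionally.

More is now known when $K\neq\Qp$ is unramified. Bellovin et al.\ \cite{BBH} show
that crystalline loci of irregular weight lie in several components, related by
weight-shifting operators. Kansal, Levin and Savitt classify the inclusions among
these loci \cite{KLS1} and, for $p\geq7$, describe their intersections through local
charts \cite{KLS2}. For arbitrary $K$ we know of no proof of Kansal's theorem other
than the original one.

\subsection{Main results}
Our purpose is to give a short proof of the following result,
\cite[Thms.~1.2 and 7.1]{Kan}. The terminology is recalled in
\S\ref{notation}.

\begin{theorem}[Kansal]\label{main}
Let $\sigma$ and $\tau$ be non-isomorphic, non-Steinberg Serre weights.
\begin{enumerate}
\item If $\Ext^1_{\GL_2(\cO_K)}(\sigma,\tau)\neq0$, then
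$\dim\cX^\sigma\cap\cX^\tau=N-1$.
\item If $\sigma$ and $\tau$ are weakly regular, the converse holds.
\item Whenever $k\neq\F_p$, the converse fails for some pair $\sigma,\tau$.
\end{enumerate}
\end{theorem}

The non-Steinberg hypothesis is omitted in the introduction of \cite{Kan}, but is
part of the theorem proved there. It cannot be dropped (Remark~\ref{steinberg}). A few
more lines give \cite[Thm.~1.4(i)]{Kan} as well.

\begin{theorem}[Kansal]\label{number}
Let $\sigma$ and $\tau$ be weakly regular, with $\dim\cX^\sigma\cap\cX^\tau=N-1$.
Over $\Fbar$, the intersection has two components of dimension $N-1$ if $K/\Qp$ is
ramified and $\Ext^1_{\GL_2(k)}(\sigma,\tau)\neq0$, and it has one otherwise.
\end{theorem}

Kansal also lists all codimension one intersections outside the weakly regular range,
and studies triple intersections. We neither use nor reprove those results.

\subsection{Strategy}
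We start from the same outside results as \cite{Kan}: the computations of Breuil and
Pa\v sk\=unas for $\GL_2(k)$ \cite{BP}, the description of the points of $\cX^\sigma$
in \cite{CEGS}, and the description by Gee, Liu and Savitt \cite{GLS} of the space
$L_\sigma$ of extensions of two characters that have $\sigma$ as a weight. We also
keep Kansal's plan, which is to look for characters with
$\dim L_\sigma\cap L_\tau=N-1$. No result proved in \cite{Kan} is used. Three steps
are done differently.

The main change is in the comparison of $L_\sigma$ with $L_\tau$. In \cite{Kan} this is
a case analysis, recorded in six tables, of the index sets of the Artin--Hasse bases of
\cite{DDR,Ste}. We instead attach a space $F(\mu)$ to every weight $\mu$, dominant or
not, by bounding pole orders in a rank one \'etale $\varphi$-module. One elementary
lemma (Lemma~\ref{key}) computes $\dim F(\mu)$ and shows that, in the relevant range,
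$F(\mu)$ determines $\mu$. A codimension one intersection then becomes an equation
$A\sigma=B\tau$, with $A$ and $B$ among three operators $S_j,H_j,T_j$. The same
equations describe the extensions between Serre weights.

Second, we construct no families of $(\varphi,\Gamma)$-modules. The dimension of the
intersection, and its number of top-dimensional components, are read off from a count
of Galois representations over finite fields. Third, the cocycle computation which
excludes certain extensions for unramified $K$ is replaced by taking a $p$-th power in
a commutative group algebra.

Several ingredients have precedents. That $L_\sigma$ is the image of a lattice is due,
in the language of Kummer theory, to Bartlett and Steinmetz \cite{BS}; we prove the
form that we need. The operators $H_j$ and $T_j$ are inverse to the weight shifts of
partial Hasse invariants and partial theta operators, used for unramified $K$ in
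\cite{BBH,KLS1,KLS2}. Group algebra elements like the one in Proposition~\ref{res}
are standard (see \cite{BP}), and Wang \cite{Wan} uses their $p$-th powers to study
extensions for $\GL_3$.

\subsection{Outline of the paper}
Section~\ref{sec:ext} treats extensions of Serre weights and
Section~\ref{sec:count} counts points. Section~\ref{sec:weights} introduces the spaces
$F(\mu)$ and gives a criterion for a codimension one intersection.
Section~\ref{sec:types} translates the criterion into equations between weights, and
Section~\ref{sec:end} deduces the theorems.

\subsection{Notation}\label{notation}
Let $e$ and $f$ be the ramification and residue degrees of $K$, so that $N=ef$, and put
$q=p^f$. Index the embeddings $\theta_i\colon k\to\Fbar$ by $\Z/f\Z$ so that
$\theta_i^p=\theta_{i-1}$. Let $\omega_i$ be the corresponding fundamental characters
of the inertia group $I_K$, and let $\epsilon$ be the mod $p$ cyclotomic character.

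Vectors in $\Z^f$ are also indexed by $\Z/f\Z$. We write $\delta_i$ for the standard
basis, $\one=\sum_i\delta_i$ and $\omega^n=\prod_i\omega_i^{n_i}$. The kernel $\Lambda$
of $n\mapsto\omega^n$ has basis $h_j=p\delta_j-\delta_{j-1}$. By uniqueness of base
$p$ expansions,
\begin{equation}\label{digits}
n,n'\in[0,p-1]^f,\quad 0\neq n-n'\in\Lambda
\quad\Longrightarrow\quad\{n,n'\}=\{0,(p-1)\one\}.
\end{equation}

A \emph{formal weight} is a pair $\mu=(\nu,t)\in\Z^f\times\Z^f/\Lambda$. When
$r\in[1,p]^f$, we identify $(r,t)$ with the Serre weight
\[
\bigotimes_i\bigl({\det}^{t_i}\otimes\Sym^{r_i-1}k^2\bigr)\otimes_{k,\theta_i}\Fbar .
\]
It is \emph{Steinberg} if $r=p\one$, and \emph{weakly regular} if every $r_i<p$.
Throughout, $\sigma=(r,t)$ and $\tau=(r',t')$ are distinct non-Steinberg Serre weights.

For $j\in\Z/f\Z$, define three permutations of the set of formal weights:
\begin{align*}
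S_j(\nu,t)&=(\nu-2\nu_j\delta_j,\ t+\nu_j\delta_j),\\
H_j(\nu,t)&=(\nu-p\delta_j+\delta_{j-1},\ t),\\
T_j(\nu,t)&=(\nu-p\delta_j-\delta_{j-1},\ t+\delta_{j-1}).
\end{align*}
We drop the index when $f=1$. Substituting the definitions gives
\begin{equation}\label{HT}
H_j\sigma=T_j\tau\iff\tau=(r+2\delta_{j-1},\ t-\delta_{j-1})
\end{equation}
and
\begin{equation}\label{swap}
\begin{aligned}
S_j\sigma=T_j\tau&\iff H_j\sigma=S_j\tau&&\text{if }f>1,\\
S\sigma=A\tau&\iff A\sigma=S\tau&&\text{if }f=1\text{ and }A\in\{H,T\}.
\end{aligned}
\end{equation}

The set $W(\rhobar)$ of Serre weights of a representation $\rhobar$ is normalised as
in \cite[\S4.1]{GLS}, and the components of $\cX$ are labelled accordingly. The other
normalisations in use differ from this one by a duality or a twist. These are
automorphisms of $\cX$, so the theorems are unaffected.

\section{Extensions of Serre weights}\label{sec:ext}

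Put $\cK=\GL_2(\cO_K)$ and $\cK_1=1+\pi M_2(\cO_K)$, where $\pi$ is a uniformiser,
taken to be $p$ if $e=1$. For smooth $\Fbar$-representations, inflation and
restriction give an exact sequence
\begin{equation}\label{infres}
0\to\Ext^1_{\GL_2(k)}(\sigma,\tau)\to\Ext^1_{\cK}(\sigma,\tau)
\xrightarrow{\res}\Hom\bigl(\cK_1,\Hom(\sigma,\tau)\bigr)^{\GL_2(k)},
\end{equation}
in which $\res$ sends an extension to the map $g\mapsto g-1$. Dualising and then
composing with inverse transpose fixes every Serre weight. The dimensions of all three
terms are therefore symmetric in $\sigma$ and $\tau$. The outer terms are known.

\begin{proposition}[Breuil--Pa\v sk\=unas]\label{BP}\leavevmode
\begin{enumerate}
\item $\Ext^1_{\GL_2(k)}(\sigma,\tau)\neq0$ if and only if
$S_j\sigma\in\{H_j\tau,T_j\tau\}$ for some $j$.
\item The target of $\res$ is one-dimensional if $H_j\sigma=T_j\tau$ or
$T_j\sigma=H_j\tau$ for some $j$, and is zero otherwise.
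\end{enumerate}
\end{proposition}

Part (i) is \cite[Cor.~4.6]{BP}. Written out, the condition says that $r'$ is obtained
from $r$ by replacing $r_j$ with $p-r_j$ and then adding $-1$ (resp.\ $+1$) at the
index $j-1$, and that $t'=t+r_j\delta_j$ (resp.\ $t'=t+(r_j-p)\delta_j$). Part (ii) is
\cite[Props.~5.1, 5.4 and Cor.~5.5]{BP}, rewritten by means of \eqref{HT}.

\begin{proposition}\label{res}
Suppose that $H_j\sigma=T_j\tau$. If $e>1$, then $\res$ is surjective. If $e=1$ and
$r'_j<p$, then $\res=0$.
\end{proposition}

\begin{proof}
Project $\cK_1$ to $M_2(k)={\det}^{-1}\otimes k^2\otimes k^2$, and then to
${\det}^{-1}\otimes\Sym^2k^2$. By \eqref{HT}, multiplication of polynomials in the
tensor factor $j-1$ gives an equivariant homomorphism
$c\colon M_2(k)\to\Hom(\sigma,\tau)$. For
$U=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $a\in k$, the map
$c(U)$ is injective and $c(aU)=\theta_{j-1}(a)c(U)$. By Proposition~\ref{BP}(ii), $c$
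spans the target of $\res$.

For $e>1$ we argue as in \cite{Kan}. The ring $\cO_K/\pi^2$ is a $k$-algebra, so
$\GL_2(\cO_K/\pi^2)=M_2(k)\rtimes\GL_2(k)$. Letting $A\in M_2(k)$ act on
$\tau\oplus\sigma$ by $1+c(A)$ gives an extension with restriction $c$.

Now let $e=1$ and $r'_j<p$, and suppose that $0\to\tau\to M\to\sigma\to0$ has
restriction $c$. For $b\in\cO_K$ write $\langle b\rangle$ for the group element $1+bU$.
With $[a]$ the Teichm\"uller lift, put
\[
X=\sum_{a\in k^\times}\theta_j(a)^{-1}\langle[a]\rangle,
\qquad\text{so that}\qquad
X^p=\sum_{a\in k^\times}\theta_{j-1}(a)^{-1}\langle p[a]\rangle .
\]
As $\langle p[a]\rangle$ acts on $M$ by $1+\theta_{j-1}(a)c(U)$, the element $X^p$ acts
by $-c(U)$.

On a Serre weight, let $\partial_i$ be the derivation induced by $U$ on the $i$-th
tensor factor. Then $\langle[a]\rangle$ acts by
$\sum_{n\in[0,p-1]^f}\prod_i(\theta_i(a)\partial_i)^{n_i}/n_i!$. By orthogonality of
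characters and \eqref{digits}, $X$ acts by $-\partial_j$. Choose $v\in M$ lifting a
non-zero vector of $\sigma$ killed by $\partial_j$. Then $Xv\in\tau$, and
$\partial_j^{p-1}$ kills $\tau$ because $r'_j<p$. Hence $X^pv=0$, which contradicts the
injectivity of $c(U)$.
\end{proof}

\begin{definition}
A \emph{link} between $\sigma$ and $\tau$ is a formal weight $\mu$ such that
$\mu=A\sigma=B\tau$ for some $j$ and some $A,B\in\{S_j,H_j,T_j\}$, where $T_j$ is
allowed only if $e>1$. Necessarily $A\neq B$, since $\sigma\neq\tau$.
\end{definition}

\begin{corollary}\label{extlink}
If $\sigma$ and $\tau$ have a link, then $\Ext^1_\cK(\sigma,\tau)\neq0$. If
$\Ext^1_\cK(\sigma,\tau)\neq0$ and there is no link, then after possibly exchanging
$\sigma$ and $\tau$, either
\begin{enumerate}[label=(\alph*)]
\item $K=\Qp$ and $S\sigma=T\tau$, or
\item $e=1$, $f>1$, and $H_j\sigma=T_j\tau$ for some $j$ with $r'_j=p$.
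\end{enumerate}
\end{corollary}

\begin{proof}
Combine \eqref{infres} with Propositions~\ref{BP} and~\ref{res}. When $e=1<f$, an
equation $S_j\sigma=T_j\tau$ yields the link $H_j\sigma=S_j\tau$ by \eqref{swap}. In
(b) we have $f>1$ because $\tau$ is non-Steinberg.
\end{proof}

\section{Point counts and stack dimensions}\label{sec:count}

From now on $\F\subset\Fbar$ ranges over the finite extensions of a sufficiently large
fixed finite field. We put $Q=|\F|$, and asymptotic notation refers to $Q\to\infty$.
The \emph{mass} of a groupoid, denoted by $\#$, is the sum of $1/|\Aut x|$ over its
isomorphism classes $x$. The following form of the Lang--Weil estimate is standard.

\begin{lemma}\label{LW}
Let $\cY$ be a non-empty algebraic stack of finite type over a finite field, with
affine stabilisers. If $\cY$ has $\kappa$ geometric irreducible components of maximal
dimension, then $\#\cY(\F)=(\kappa+o(1))Q^{\dim\cY}$.
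\end{lemma}

\begin{proof}
By \cite[Prop.~3.5.9]{Kre}, $\cY$ is stratified by quotients $[Y/\GL_m]$ of algebraic
spaces of finite type. Torsors under $\GL_m$ over a field are trivial, so such a
stratum has mass $|Y(\F)|/|\GL_m(\F)|$. Its components correspond to those of $Y$,
because $\GL_m$ is connected. Now stratify $Y$ by schemes and apply \cite{LW}.
\end{proof}

The stack $\cX$ has affine diagonal, and $\cX(\F)$ is the groupoid of continuous
two-dimensional $\F$-representations of $G_K$ \cite[\S\S3.4, 3.6]{EG}. By
\cite[Thm.~1.2]{CEGS}, a representation $\rhobar$ lies on the non-Steinberg component
$\cX^\sigma$ if and only if $\sigma\in W(\rhobar)$. Put
$\cE=\cX^\sigma\cap\cX^\tau$.

By a \emph{pair} we mean an ordered pair of characters
$\chi_1,\chi_2\colon G_K\to\F^\times$. We write $\chi=\chi_1\chi_2^{-1}$ and
$h^0(\chi)=\dim H^0(G_K,\chi)$. The pair is \emph{generic} if
$\chi\notin\{1,\epsilon\}$, and its \emph{inertial class} is
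$(\chi_1|_{I_K},\chi_2|_{I_K})$. Let $L_\sigma\subset H^1(G_K,\chi)$ be the set of
classes of extensions $0\to\chi_1\to\rhobar\to\chi_2\to0$ with $\sigma\in W(\rhobar)$.

\begin{proposition}\label{mass}
Let $s$ be the number of isomorphism classes of restrictions $\rhobar|_{I_K}$ of
semisimple $\rhobar\in\cE(\Fbar)$. Then
\[
\#\cE(\F)=s+o(1)+\sum_{(\chi_1,\chi_2)}
\frac{|(L_\sigma\cap L_\tau)\smallsetminus\{0\}|}{(Q-1)^2\,Q^{h^0(\chi)}} .
\]
\end{proposition}

\begin{proof}
A non-semisimple representation has a unique stable line. It is therefore specified by
a pair and a non-zero extension class up to $\F^\times$, and it has
$(Q-1)Q^{h^0(\chi)}$ automorphisms. This accounts for the sum.

A semisimple representation is tame, and its Serre weights depend only on its
restriction $\rho_0$ to $I_K$ \cite[\S4.1]{GLS}. Finitely many $\rho_0$ occur, and we
may assume that each extends to $G_K$ over $\F$. An extension of $\rho_0$ is given by
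the image of a Frobenius element. So the extensions form a torsor under the centraliser
$C$ of $\rho_0$ in $\GL_2(\F)$, and the isomorphisms between them are given by $C$.
Their total mass is thus $1$. They are all semisimple unless $\rho_0$ is scalar, in
which case the non-semisimple ones have mass $1/Q$.
\end{proof}

\section{Serre weights of Galois representations}\label{sec:weights}

\subsection{Reducible representations}
For $n\in\Z^f$ define $\eta(n)\in\frac1{q-1}\Z^f$ by
\[
\eta(n)_i=\sum_{l\geq1}n_{i+l}\,p^{-l}.
\]
It is the unique solution of $p\eta_{i-1}-\eta_i=n_i$. In particular
$\eta(h_j)=\delta_{j-1}$.

Fix a pair, write $\chi|_{I_K}=\omega^n$, and let $K_\infty=K(\pi^{1/p^\infty})$. The
\'etale $\varphi$-module of $\chi|_{G_{K_\infty}}$ is
\[
D=\bigoplus_i\F((u))\,g_i,\qquad\varphi(u)=u^p,\qquad
\varphi(g_{i-1})=\lambda_iu^{-n_i}g_i\quad(\lambda_i\in\F^\times),
\]
with $\varphi$ linear over $\F$, and $H^1(G_{K_\infty},\chi)=D/(\varphi-1)D$. For
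$m\in\eta(n)_i+\Z$ define the \emph{monomial} $[i,m]=u^{\eta(n)_i-m}g_i$. Then
\begin{equation}\label{frob}
\varphi[i-1,m]=\lambda_i[i,pm].
\end{equation}
Given $n$, the $g_i$ are unique up to constants. Adding $n'\in\Lambda$ to $n$ replaces
$g_i$ by $u^{-\eta(n')_i}g_i$. So, up to constants, the monomials do not depend on $n$.

Let $y\in\Z^f$ satisfy $y_i\in[0,e-1]\cup[r_i,r_i+e-1]$ for all $i$. Put
$z=r+(e-1)\one-y$ and
\[
\cI_i(y)=\begin{cases}\{y_i\}\cup[r_i,z_i-1]&\text{if }y_i<r_i,\\
[0,z_i-1]&\text{if }y_i\geq r_i.\end{cases}
\]
Call $y$ \emph{admissible} if the pair has inertial class
$(\omega^{t+z},\omega^{t+y})$. In that case take $n=z-y$, and let
$E(y)\subset D/(\varphi-1)D$ be the span of the $u^{l-z_i}g_i$ with $i\in\Z/f\Z$ and
$l\in\cI_i(y)$.

\begin{theorem}[Gee--Liu--Savitt]\label{GLS}
The set $L_\sigma$ is non-empty if and only if an admissible vector exists. In that
case there is an admissible $y^0$ with the following properties.
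\begin{enumerate}
\item $\eta(y-y^0)\in\Z_{\geq0}^f$ for every admissible $y$.
\item $L_\sigma$ is a subspace of dimension at most $h^0(\chi)+\sum_i|\cI_i(y^0)|$.
\item If the pair is generic, then restriction to $G_{K_\infty}$ is injective on
$H^1(G_K,\chi)$ and identifies $L_\sigma$ with $E(y^0)$.
\end{enumerate}
\end{theorem}

This is \cite[\S5]{GLS}, together with \cite[\S6]{GLS} when $\chi=\epsilon$; see also
\cite{Ste}. In the language used there, $y^0$ gives the maximal rank one model, and
$E(y)$ consists of the classes of the extensions of Breuil--Kisin modules
\[
\varphi(\mathsf e_{i-1})=\beta_iu^{y_i}\mathsf e_i,\qquad
\varphi(\mathsf f_{i-1})=\alpha_iu^{z_i}\mathsf f_i+P_i(u)\mathsf e_i,
\]
where $\alpha_i,\beta_i\in\F^\times$ are fixed by the pair and the polynomial $P_i$ is
supported in the degrees $\cI_i(y)$.

\subsection{The subspace attached to a formal weight}
Assume that the pair is generic. The monomials with $m<0$ span topologically a summand
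of $D$ on which $\varphi$ is topologically nilpotent. Monomials with $m=0$ occur only
if $\chi$ is unramified, and then $\varphi^f$ acts on them by $\prod_i\lambda_i\neq1$.
So $\varphi-1$ is bijective on both summands. The monomials with $m>0$ fall into
maximal \emph{chains}
\[
[i,m],\quad[i+1,pm],\quad[i+2,p^2m],\quad\dots
\]
By \eqref{frob}, the members of a chain are non-zero multiples of each other in
$D/(\varphi-1)D$, and choosing one member from each chain gives a basis of this space.

\begin{definition}
For a formal weight $\mu=(\nu,t)$, put $d=\nu+p(e-1)\one$ and $\xi=\eta(d)$. The
\emph{inertial class} of $\mu$ is $(\omega^{t+d},\omega^t)$. For a generic pair in this
class, $F(\mu)\subset D/(\varphi-1)D$ is the span of the monomials $[i,m]$ with
$m\leq\xi_i$.
\end{definition}

Each $F(\mu)$ has a basis indexed by a set of chains, and this set depends only on
$\mu$. Hence, for $\mu$ and $\mu'$ in the same inertial class, the dimension of
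$F(\mu)\cap F(\mu')$ depends neither on the generic pair nor on $\F$.

\begin{lemma}\label{key}
Let $\mu=(\nu,t)$ be a formal weight.
\begin{enumerate}
\item $H_j\mu$ has the same inertial class as $\mu$, and $F(H_j\mu)\subset F(\mu)$.
Equality holds if $f>1$ and $d_j=0$.
\item $F(\mu)$ is spanned by the $[i-1,\xi_{i-1}-l]$ with $i\in\Z/f\Z$ and integers
$0\leq l<d_i/p$. If every $\nu_i>-p$, these form a basis, so that
\[
\dim F(\mu)=f(e-1)+\sum_i\lceil\nu_i/p\rceil .
\]
\item Let $\mu'=(\nu',t)$ have the same inertial class as $\mu$, and suppose that
$0<|\nu_i|,|\nu'_i|<p$ for all $i$. If $F(\mu)=F(\mu')$, then $\mu=\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $H_j$ subtracts $h_j$ from $d$, and so subtracts $\delta_{j-1}$ from
$\xi$. The only generator lost is $[j-1,\xi_{j-1}]$. If $d_j=0$, its class is a multiple
of that of $[j,\xi_j]$, which is retained when $f>1$.

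(ii) Follow the chain of a generator with $m>0$, and stop just before it first exceeds
the bounds $\xi$. We reach a monomial $[i-1,m']$ with $m'\leq\xi_{i-1}$ and
$pm'>\xi_i$. For $m'=\xi_{i-1}-l$, these inequalities read $0\leq l<d_i/p$. So the
listed monomials span.

Now let every $\nu_i>-p$, so that every $d_i\geq1-p$. Then every $\xi_i\geq-1$. These
inequalities are strict unless $d=(1-p)\one$, in which case the list is empty. A listed
monomial therefore has $pm'\geq\xi_i+1>0$, and so belongs to a chain. Moreover
\begin{equation}\label{escape}
m\geq\xi_{i-1}+1\quad\Longrightarrow\quad pm\geq\xi_i+d_i+p>\xi_i .
\end{equation}
Thus a chain that exceeds the bounds never returns within them, and it contains at most
one listed monomial. The list is therefore a basis. It has $\sum_i\lceil d_i/p\rceil$
members.

(iii) Let $\xi'$ be the bounds for $\mu'$, and suppose that $\xi_i>\xi'_i$. Then
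$\xi_i\geq\xi'_i+1\geq0$. Since $\xi_i=p\xi_{i-1}-d_i$ and $p\nmid d_i$, the integer
$(q-1)\xi_i$ is prime to $p$. Hence $\xi_i>0$, and $[i,\xi_i]$ is the first member of
its chain. By \eqref{escape} for $\mu'$, the whole chain exceeds the bounds $\xi'$. So
$[i,\xi_i]$ lies in $F(\mu)$ and not in $F(\mu')$, a contradiction. By symmetry
$\xi=\xi'$, and therefore $\nu=\nu'$.
\end{proof}

We now express $L_\sigma$ in these terms. For $y$ in the range considered above, put
\[
J=\{i:y_i\geq r_i\},\qquad a=y-\sum_{i\in J}r_i\delta_i\in[0,e-1]^f,\qquad
\mu(y)=\Bigl(\prod_iT_{i+1}^{a_i}\Bigr)\Bigl(\prod_{i\in J}S_i\Bigr)\sigma .
\]

\begin{proposition}\label{lattice}
We have $\sum_i|\cI_i(y)|=N-|J|-\sum_ia_i$. The vector $y$ is admissible exactly for the
pairs in the inertial class of $\mu(y)$. For generic pairs in this class,
$E(y)=F(\mu(y))\subset L_\sigma$.
\end{proposition}

\begin{proof}
Put $x_i=e-1-a_i$. Then $z_i=x_i$ for $i\in J$, and $z_i=r_i+x_i$ otherwise. So
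$|\cI_i(y)|$ is $x_i$ or $x_i+1$ respectively, which gives the first claim. Let $n=z-y$,
and let $d$ and $\xi$ be attached to $\mu(y)$. Taking the minus sign exactly when
$i\in J$, we have
\[
n_i=\pm r_i+x_i-a_i,\qquad d_i=\pm r_i-a_i+px_{i-1}=n_i+px_{i-1}-x_i .
\]
Hence $d-n\in\Lambda$ and $\xi=\eta(n)+x$. As the second coordinate of $\mu(y)$ is
$t+y$, the second claim follows.

It follows too that $F(\mu(y))$ is spanned by the $u^{-v}g_i$ with $v\leq x_i$. The space
$E(y)$ is spanned by the $u^{-v}g_i$ with $1\leq v\leq x_i$, together with the
$u^{-n_i}g_i$ for $i\notin J$. Each of the latter may be replaced by $g_{i-1}$, as it is
a multiple of $\varphi(g_{i-1})$. Thus $E(y)\subset F(\mu(y))$. Conversely,
Lemma~\ref{key}(ii) spans $F(\mu(y))$ by the $u^{l-x_{i-1}}g_{i-1}$ with
$0\leq l<d_i/p$. These lie in $E(y)$, because $d_i/p\leq x_{i-1}+1$ for all $i$ and
$d_i/p\leq x_{i-1}$ for $i\in J$.

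Finally, let $J^0$ and $\xi^0$ belong to $y^0$, and put $b=\eta(y-y^0)\in\Z^f_{\geq0}$.
From $\xi=\eta(n)+x$ and $y_i-y^0_i=pb_{i-1}-b_i$ we get
\[
\xi^0_i-\xi_i=b_i+pb_{i-1}-r_i\bigl(1_J(i)-1_{J^0}(i)\bigr).
\]
This is non-negative: if $i\in J\smallsetminus J^0$, then $y_i>y_i^0$, which forces
$b_{i-1}\geq1$. Therefore $F(\mu(y))\subset F(\mu(y^0))=L_\sigma$.
\end{proof}

Note that $\mu(0)=\sigma$. We call the $\mu(y)$ with $|J|+\sum_ia_i=1$ the \emph{walls}
of $\sigma$. They are the $S_j\sigma$ and, when $e>1$, the $T_j\sigma$ with
$r_{j-1}\geq2$. Theorem~\ref{GLS}, Lemma~\ref{key}(i) and Proposition~\ref{lattice}
give the following at once.

\begin{corollary}\label{walls}\leavevmode
\begin{enumerate}
\item If $\mu$ is a wall of $\sigma$, or is obtained from $\sigma$ by applying operators
$H_j$, then $F(\mu)\subset L_\sigma$ for generic pairs in the inertial class of $\mu$.
\item If the pair is generic and $L_\sigma$ is a subspace of dimension at least $N-1$,
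then $L_\sigma=F(\mu)$, where $\mu$ is $\sigma$ or a wall of $\sigma$.
\item For every pair outside the inertial class of $\sigma$, we have
$|L_\sigma|\leq Q^{N-1+h^0(\chi)}$.
\end{enumerate}
\end{corollary}

\subsection{Irreducible representations over \texorpdfstring{$\Qp$}{Qp}}

\begin{lemma}\label{irred}
Let $K=\Qp$. Then $\cE(\Fbar)$ contains an irreducible representation if and only if
$S\sigma=T\tau$. All such representations have the same restriction to $I_K$.
\end{lemma}

\begin{proof}
Let $\psi$ be a fundamental character of level two. By \cite[\S4.1]{GLS}, the irreducible
representations with weight $(r,t)$ are those whose restriction to inertia is
$\psi^m\oplus\psi^{pm}$, where $m=r+(p+1)t$. The class of $m$ modulo $p^2-1$ determines
$(r,t)$, and $pm\equiv(p+1-r)+(p+1)(t+r-1)$. So the condition is
$\tau=(p+1-r,\,t+r-1)$, that is, $S\sigma=T\tau$.
\end{proof}

\subsection{A criterion for codimension one}
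The weights $\sigma$ and $\tau$ have different inertial classes, by \eqref{digits}
applied to $r-\one$ and $r'-\one$. So Corollary~\ref{walls}(iii) gives, for every pair,
\begin{equation}\label{bound}
|L_\sigma\cap L_\tau|\leq Q^{N-1+h^0(\chi)} .
\end{equation}
Call an inertial class a \emph{witness} if $L_\sigma\cap L_\tau$ is a subspace of
dimension $N-1$ for a generic pair in it. This then holds for all generic pairs in it,
since $L_\sigma$ and $L_\tau$ are spaces $F(\mu)$ and $F(\mu')$ with $\mu,\mu'$ depending
only on the class.

\begin{theorem}\label{criterion}
We have $\dim\cE\leq N-1$. Let $\kappa\geq0$ be the number of geometric irreducible
components of $\cE$ of dimension $N-1$.
\begin{enumerate}
\item If $K\neq\Qp$, then $\kappa$ is the number of witnesses.
\item If $K=\Qp$, then $\kappa$ is the number of witnesses up to interchanging the two
characters, increased by one if $S\sigma=T\tau$.
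\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many inertial classes. Each contains $(Q-1)^2$ pairs, of which at
most $2(Q-1)$ are not generic. By \eqref{bound}, the non-generic pairs contribute
$O(Q^{N-2})$ to the sum in Proposition~\ref{mass}. So do the generic pairs whose class is
not a witness. If there are $w$ witnesses, we obtain
\[
\#\cE(\F)=s+w\,(Q^{N-1}-1)+o(Q^{N-1}).
\]
By Lemma~\ref{LW}, $\dim\cE\leq N-1$, with $\kappa=w$ if $N>1$ and $\kappa=s$ if $N=1$.
When $N=1$, a class is a witness exactly when its split representations lie on $\cE$.
Together with Lemma~\ref{irred}, this computes $s$.
\end{proof}

\section{Type I and type II intersections}\label{sec:types}

It remains to compare witnesses with links.

\begin{proposition}\label{forward}
Let $\mu$ be a link, or let $\mu=H_j\sigma=T_j\tau$ be as in case
\textup{(b)} of Corollary~\ref{extlink}. Then the inertial class of $\mu$ is a witness,
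and $L_\sigma\cap L_\tau=F(\mu)$ for generic pairs in it. Every link is a wall of
$\sigma$ or of $\tau$.
\end{proposition}

\begin{proof}
If $T_j\tau\in\{S_j\sigma,H_j\sigma\}$, then $r'_{j-1}$ is $r_{j-1}+1$ or $r_{j-1}+2$, or
else $f=1$ and $r'=p+1-r$. In each case $r'_{j-1}\geq2$, so $T_j\tau$ is a wall of $\tau$
if $e>1$. The same holds with $\sigma$ and $\tau$ exchanged. This proves the last
assertion. By Corollary~\ref{walls}(i), it also shows that
$F(\mu)\subset L_\sigma\cap L_\tau$ for every link $\mu$. In case (b) we have $d_j=0$ and
$H_j\mu=S_j\tau$. So $F(\mu)=F(S_j\tau)$ by Lemma~\ref{key}(i), and the same inclusion
holds.

Let $\nu$ be the first coordinate of $\mu$. Up to exchanging the weights, either
$\mu=H_j\sigma$ or $\mu=S_j\sigma=T_j\tau$. Hence $\nu_i>0$ for $i\neq j$. Also
$\nu_j>-p$: in the first case $\nu_j\geq r_j-p$, and in the second $\nu_j$ is $r'_j-p$ if
$f>1$ and $-r$ if $f=1$. Lemma~\ref{key}(ii) gives $\dim F(\mu)\geq N-1$, and
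\eqref{bound} finishes the proof.
\end{proof}

\begin{proposition}\label{converse}
If $\sigma$ and $\tau$ are weakly regular, then every witness is the inertial class of
exactly one link.
\end{proposition}

\begin{proof}
Let $\nu$ be the first coordinate of a wall obtained from a weakly regular weight by
$S_j$ or $T_j$. The definitions show, also for $f=1$, that
\begin{equation}\label{signs}
-p<\nu_j<0,\qquad0<\nu_i<p\quad(i\neq j).
\end{equation}
Uniqueness now follows from Proposition~\ref{forward} and Lemma~\ref{key}(iii).

For existence, take a generic pair in a witness. By Corollary~\ref{walls}(ii), we have
$L_\sigma=F(\mu)$ and $L_\tau=F(\mu')$, where $\mu$ is $\sigma$ or a wall of $\sigma$, and
$\mu'$ is $\tau$ or a wall of $\tau$. Since $\sigma$ and $\tau$ have different inertial
classes, we may assume that $\mu'$ is a wall $S_j\tau$ or $T_j\tau$. Let $\nu$ be its
first coordinate. There are two cases, which we name as in \cite{Kan}.

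\emph{Type I: $\mu=\sigma$.} Equality of inertial classes gives $\mu'=(\nu,t)$ and
$\nu-r\in\Lambda$. Both $r\neq0$ and $\nu+h_j$ lie in $[0,p-1]^f$, the latter by
\eqref{signs}. By \eqref{digits}, either $\nu+h_j=r$, or $\nu+h_j=0$ and $r=(p-1)\one$.
In the first case $\mu'=H_j\sigma$. In the second, $\nu_j>-p$ forces $f=1$, and then
$\mu'=(1-p,t)=S\sigma$.

\emph{Type II: $\mu$ is a wall of $\sigma$.} By \eqref{signs} and Lemma~\ref{key}(ii),
$F(\mu)$ and $F(\mu')$ have dimension $N-1$. So does their intersection, so they are
equal. Lemma~\ref{key}(iii) gives $\mu=\mu'$. The position of the negative entry shows
that $\mu$ is $S_j\sigma$ or $T_j\sigma$, with the same index $j$.

In both cases $\mu'$ is a link.
\end{proof}

\section{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{criterion}, $\dim\cE=N-1$ if and only if there is a witness, or $K=\Qp$
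and $S\sigma=T\tau$.

(i) If $\Ext^1_\cK(\sigma,\tau)\neq0$, then one of these alternatives holds, by
Corollary~\ref{extlink} and Proposition~\ref{forward}.

(ii) A witness gives a link by Proposition~\ref{converse}, and hence a non-split
extension by Corollary~\ref{extlink}. If $S\sigma=T\tau$, apply
Proposition~\ref{BP}(i).

(iii) Let $f>1$, and take $\sigma=(p\one-2\delta_0,\delta_0)$ and $\tau=(\one,0)$. Put
\[
\mu=(\one-2\delta_0,\delta_0)=H_0H_1\cdots H_{f-1}\sigma=S_0\tau .
\]
Then $F(\mu)\subset L_\sigma\cap L_\tau$ by Corollary~\ref{walls}(i), and
$\dim F(\mu)=N-1$ by Lemma~\ref{key}(ii). By \eqref{bound} we have a witness, so
$\dim\cE=N-1$.

On the other hand, none of the equations in Proposition~\ref{BP} holds. An equation
$S_j\sigma\in\{H_j\tau,T_j\tau\}$ would give $r_j+r'_j=p$, but all three numbers are odd.
The equation $H_j\sigma=T_j\tau$ would give $r'_{j-1}\geq3$. The equation
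$T_j\sigma=H_j\tau$ would give $\delta_0+\delta_{j-1}\in\Lambda$, contrary to
\eqref{digits}. So both outer terms of \eqref{infres} vanish, and
$\Ext^1_\cK(\sigma,\tau)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{number}]
By Propositions~\ref{forward} and~\ref{converse}, witnesses correspond bijectively to
links. We count the links and apply Theorem~\ref{criterion}.

Suppose that $\Ext^1_{\GL_2(k)}(\sigma,\tau)=0$. By Proposition~\ref{BP}(i) and
$\kappa>0$, a link exists, and every link uses some $H_j$ and $T_j$. Then
$r'-r=\pm2\delta_{j-1}$ determines the link, so $\kappa=1$.

Otherwise $S_j\sigma\in\{H_j\tau,T_j\tau\}$ for some $j$. Consider
$\zeta(\nu,t)=\nu+2t\in\Z^f/2\Lambda$; compare the parity of carries in
\cite[\S2.1]{KLS1}. The operator $S_i$ preserves $\zeta$, while $H_i$ and $T_i$ subtract
$h_i$ from it. Thus $\zeta(\tau)-\zeta(\sigma)=h_j$. The $h_i$ form a basis of
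$\Lambda/2\Lambda$, so the only possible links are the two distinct formal weights
$S_j\sigma$ and $S_j\tau$. By \eqref{swap}, both are links if $e>1$, and exactly one is if
$e=1<f$.

Finally let $K=\Qp$. If $S\sigma=T\tau$, there is no link. If $S\sigma=H\tau$, there are
two, with inertial classes $(\omega^t,\omega^{t+r})$ and $(\omega^{t+r},\omega^t)$. In
both cases $\kappa=1$.
\end{proof}

\begin{remark}\label{steinberg}
Theorem~\ref{main}(i) is false for Steinberg weights. Let $f>1$, let
$\sigma=(p\one-2\delta_0,\delta_0)$ as above, and let $\tau=(p\one,0)$. Then
$H_1\sigma=T_1\tau$, and the map $c$ in the proof of Proposition~\ref{res} is still
defined and non-zero. As $\tau$ is projective over $\GL_2(k)$, the group
$H^2(\GL_2(k),\Hom(\sigma,\tau))$ vanishes. So $c$ lies in the image of $\res$, and
$\Ext^1_\cK(\sigma,\tau)\neq0$.

However, every $\Fbar$-point of $\cX^\tau$ is a twist of an extension of $1$ by
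$\epsilon$ \cite[Lem.~8.6.4]{EG}. There are $O(Q)$ pairs with $\chi=\epsilon$. None is in
the inertial class of $\sigma$, since $\epsilon|_{I_K}=\omega^{e\one}$ and
$2\delta_0\notin\Lambda$. The count in Proposition~\ref{mass} and
Corollary~\ref{walls}(iii) give $\#\cE(\F)=O(Q^{N-2})$, so $\dim\cE\leq N-2$. A closely
related property of the Steinberg component is noted in \cite[\S1.1]{KLS1}.
\end{remark}

\begin{thebibliography}{CEGS}

\bibitem[BS]{BS} R.~Bartlett and M.~F.~A.~Steinmetz, \emph{Explicit Serre weights for
$\GL_2$ via Kummer theory}, arXiv:2207.00402.

\bibitem[BBH+]{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin,
D.~Savitt and H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$},
arXiv:2309.13665.

\bibitem[BP]{BP} C.~Breuil and V.~Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands
correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

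\bibitem[CEGS]{CEGS} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{The geometric
Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate Galois
representations}, Algebra Number Theory \textbf{19} (2025).

\bibitem[DDR]{DDR} L.~Demb\'el\'e, F.~Diamond and D.~P.~Roberts, \emph{Serre weights and
wild ramification in two-dimensional Galois representations}, arXiv:1603.07708.

\bibitem[EG]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale
$(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud.
\textbf{215}, Princeton University Press, 2023.

\bibitem[EGH]{EGH} M.~Emerton, T.~Gee and E.~Hellmann, \emph{An introduction to the
categorical $p$-adic Langlands program}, arXiv:2210.01404.

\bibitem[GLS]{GLS} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's
conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015), e2.

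\bibitem[Kan]{Kan} K.~Kansal, \emph{Codimension one intersections between components of
the Emerton--Gee stack for $\GL_2$}, arXiv:2210.05002.

\bibitem[KLS1]{KLS1} K.~Kansal, B.~Levin and D.~Savitt, \emph{Inclusions between
$p$-bounded crystalline loci in dimension two}, arXiv:2607.26305.

\bibitem[KLS2]{KLS2} K.~Kansal, B.~Levin and D.~Savitt, \emph{Towards mod $p$
local-global compatibility for partial weight one Hilbert modular forms},
arXiv:2612.24728.

\bibitem[Kre]{Kre} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math.
\textbf{138} (1999), 495--536.

\bibitem[LW]{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite
fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Ste]{Ste} M.~F.~A.~Steinmetz, \emph{Explicit Serre weights for two-dimensional
Galois representations over a ramified base}, arXiv:2002.06029.

\bibitem[Wan]{Wan} Y.~Wang, \emph{On the $K$-extensions between Serre weights for
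unramified $\GL_3$}, arXiv:2604.12071.

\end{thebibliography}
\end{document}
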